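# Design-by-design minimax theory for Lasso adjustment: how much randomization does an experiment need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restricted and optimized designs give up randomness in exchange for covariate balance. The price of this exchange is usually attributed to model misspecification. We show that with high-dimensional covariates it must be paid even when a sparse linear model is exactly true, and we determine it design by design. Given $p\ge n^4$ Gaussian covariates on $n$ units, $s$-sparse coefficients can imitate, in total variation, every mean vector of length up to a constant multiple of $\rho=s\log p/\sqrt n$. This yields a lower bound on the mean squared error of every treatment effect estimator under every design, in the form of a concave program in the law of the assignment. A whitened Lasso attains the bound, up to a constant, for every design built from a separate set of design covariates. We also give a necessary and sufficient eigenvalue condition for oracle-efficient inference. In particular, the best design with $N$ possible assignments has risk of order $1/n+(s\log p)^2/(Nn^2)$. Beyond square-root sparsity, no deterministic design can match randomization, however it is optimized. Up to logarithmic factors, the rates extend to sub-Gaussian covariates with $p$ proportional to $n$.

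## 1 Introduction

Baseline covariates can improve an experiment at two points. Before treatment, they can be balanced by blocking (Fisher, 1926) or rerandomization (Morgan and Rubin, 2012). Afterwards, they can be used for regression adjustment (Lin, 2013). Stricter balance leaves fewer admissible assignments, and in the limit only one optimized assignment remains. Whether this limit is desirable has been debated since Student (1938). Bertsimas et al. (2015) and Kasy (2016) make the modern case for it.

The established argument for keeping some randomness is protection against a wrong model. If the outcomes contain an arbitrary unmodelled vector of a given length, the largest eigenvalue of the assignment covariance controls the damage (Efron, 1971), and randomized designs are minimax (Wu, 1981; Li, 1983; Waite and Woods, 2022). Kapelner et al. (2021) and Harshaw et al. (2024) use this principle to trade balance against robustness, and Wang and Li (2022) study how strict rerandomization can be. In the minimax arguments, the length of the unmodelled vector is an input. An investigator who trusts the model would set it to zero.

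When there are more covariates than units, it is natural to balance a few and adjust for the rest by the Lasso. Bloniarz et al. (2016) analyzed Lasso adjustment under complete randomization. Zhu et al. (2025) covered blocking and rerandomization with a fixed threshold, without an outcome model, at sparsity $s\log p=o(\sqrt n)$. Under complete or Bernoulli randomization, $s\log p=o(n)$ is enough (Wager et al., 2016; Su et al., 2023). On the side of lower bounds, Cai and Guo (2017) obtained the rate $n^{-1/2}+s\log p/n$ for a regression coefficient. Their second term comes from not knowing the distribution of the regressors, and it disappears when that distribution is known (see also Javanmard and Montanari, 2018). Armstrong et al. (2020) treat fixed regressors under convex constraints, which exclude sparsity. Cytrynbaum (2026) gives lower bounds over all designs for the unadjusted estimator.

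These results leave three questions open. First, what is the best precision that any analysis can achieve under a given design? Second, which designs allow the precision of an oracle who knows the regression coefficients? Third, if the sparse model is correct, is randomization needed at all, and how much of it?

We answer these questions in the sparse linear model with an additive treatment effect. The main finding is that *a correct sparse model behaves like an incorrect model whose error has length $\rho=s\log p/\sqrt n$*. Thus the input to the classical minimax argument is determined by the sparsity. We derive the minimax risk of each design, construct an estimator that attains it, and characterize oracle efficiency through the largest $\lceil\rho^2\rceil$ eigenvalues of the assignment. The square-root sparsity condition of earlier work turns out to mark exactly the range in which randomization can be dispensed with. At the other end, when $s\log p$ is of order $n$, the sparse model ranks designs in the same way as the model-free, design-based framework.

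Section 2 sets up the problem. Section 3 presents the design criterion, the estimator and the main theorems. Section 4 applies them to specific designs, and Section 5 discusses limitations. The Supplementary Material contains the proofs.

## 2 Framework and notation

Section 2.1 describes the designs, Section 2.2 defines the outcome model and the risk, and Section 2.3 collects notation.

### 2.1 Designs

There are $n$ units, and $Z\in\{0,1\}^n$ is the vector of treatment indicators. A *design* is any distribution $Q$ for $Z$, possibly a point mass.

The baseline information has two parts. The constant vector, the block indicators and the design covariates span a subspace $V\subset\mathbb R^n$. The remaining covariates form an $n\times p$ matrix $X$ with rows $x_i^\top$. Let $H$ be the orthogonal projection onto $V^\perp$, and let $D=HZ$ be the residualized assignment.

We call a design *$X$-free* if $V$ and $Q$ are chosen independently of $X$. Examples are blocking, rerandomization, cluster randomization and deterministic optimization based on the design covariates. Our lower bounds also cover designs that use $X$ in any way.

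### 2.2 Outcomes and risk

The potential outcomes are
$$
Y_i(z)=v_i+\tau z+x_i^\top\beta+\varepsilon_i,\qquad z=0,1, \tag{1}
$$
where $\varepsilon\sim N(0,I)$ is independent of $Z$. The residual variance is known and scaled to one. We observe $X$, $Z$ and $Y=v+\tau Z+X\beta+\varepsilon$. The parameter space is
$$
\Theta_s=\{(v,\tau,\beta): v\in V,\ |\tau|\le n,\ \|\beta\|_0\le s\}.
$$
The bound on $\tau$ only keeps events of negligible probability from making the risk infinite.

The covariates of the units at hand are held fixed. The *minimax risk of the design* is
$$
R(Q,X)=\inf_{\hat\tau}\sup_{\Theta_s}E(\hat\tau-\tau)^2 .
$$
The infimum is over all estimators, and the expectation is over $Z$ and $\varepsilon$. Thus the risk is the design-based mean squared error averaged over the residuals, in the sense of Isaki and Fuller (1982).

An oracle who knows $\beta$ has error $D^\top\varepsilon/\|D\|^2$. Fix $\alpha\in(0,1)$, and let $q$ be the upper $\alpha/2$ standard normal quantile. A sequence of designs is *efficient* if some estimator can use the oracle's confidence interval, that is,
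$$
\liminf_{n\to\infty}\ \inf_{\Theta_s}P\big(|\hat\tau-\tau|\le q/\|D\|\big)\ge1-\alpha .
$$

### 2.3 Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, TV for total variation distance, and $\Phi$ for the standard normal distribution function. Throughout,
$$
\zeta=\frac{s\log p}{n},\qquad \rho=\frac{s\log p}{\sqrt n}.
$$
The positive constants $c$ and $C$ depend only on the constants $\kappa$ and $K$ introduced below, and $a\asymp b$ means $cb\le a\le Cb$. All results are for sufficiently large $n$.

## 3 Randomization, sparsity, and Lasso adjustment

Section 3.1 introduces the quantity that will describe the minimax risk. Section 3.2 uses it to define an estimator, and Section 3.3 states the theorems.

### 3.1 A design criterion from a generalized least squares perspective

Suppose for a moment that $X\beta$ in (1) is replaced by a random effect with covariance $\Sigma$. The information about $\tau$ is then
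$$
J_\Sigma(Z)=D^\top(I+\Sigma)^{-1}D .
$$
Let $\mathcal C(r)=\{\Sigma\succeq0:\Sigma=H\Sigma H,\ \operatorname{tr}\Sigma\le r^2\}$, and define
$$
\Lambda_Q(r)=\max_{\Sigma\in\mathcal C(r)}E_Q\{1/J_\Sigma(Z)\}. \tag{2}
$$
The objective is concave in $\Sigma$, and $\Lambda_Q(0)$ is the oracle's risk. We assume that $D\ne0$ almost surely.

Call $w=w(Z)\in V^\perp$ a *contrast* if $w^\top D=1$ almost surely, and put $\Gamma_w=E_Q(ww^\top)$.

**Proposition 1.** *For every $r\ge 0$,*
$$
\Lambda_Q(r)=\min_{w}\big\{\operatorname{tr}\Gamma_w+r^2\|\Gamma_w\|\big\}, \tag{3}
$$
*where the minimum is over contrasts. It is attained by $w=(I+\Sigma)^{-1}D/J_\Sigma$ for any maximizer $\Sigma$ in (2). Consequently, $\Lambda_Q(r)\le\Lambda_Q(tr)\le t^2\Lambda_Q(r)$ for $t\ge1$.*

The expression in braces is the worst-case risk of $w^\top Y$ when $X\beta$ is replaced by an arbitrary vector of length at most $r$. So (3) is a robust design criterion of the classical kind.

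### 3.2 The whitened Lasso estimator

For a symmetric matrix $A$ with $0\preceq A\preceq H$, let $(\tilde\tau_A,\hat\beta)$ be any minimizer of
$$
\tfrac12\|A(Y-tZ-Xb)\|^2+\lambda\|b\|_1,\qquad \lambda=10\sqrt{n\log p}, \tag{4}
$$
over $(t,b)$. The choice $A=H$ gives the ordinary Lasso with $Z$ and $V$ unpenalized.

**Algorithm 1 (whitened Lasso).**

1. Compute a maximizer $\Sigma$ of (2) with $r=\rho$.
2. Solve (4) with $A=(I+\Sigma)^{-1/2}H$.
3. Return $\hat\tau_{\rm lasso}$, the projection of $\tilde\tau_A$ onto $[-n,n]$.

No sample splitting is used. This matters because the assignments of different units may be completely dependent.

**Remark 1 (Related estimators).** Applying a linear transformation before the Lasso is also the idea behind lava (Chernozhukov et al., 2017) and spectral deconfounding (Ćevid et al., 2020). Those transformations are computed from $X$. Ours is computed from the design, and it downweights directions in which the assignment is insufficiently random.

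### 3.3 Theoretical properties

**Condition 1.** $\dim V\le3n/4$, and $\|D\|^2\ge\kappa n$ almost surely for a constant $\kappa>0$.

**Condition 2.** $p\ge n$, $s\ge1$, and $\zeta\le c_0$ for a sufficiently small constant $c_0>0$.

**Condition 3.** The entries of $X$ are independent, with mean zero, variance one and sub-Gaussian norm at most $K$.

**Condition 4.** The entries of $X$ are independent standard normal, and $p\ge n^4$.

**Remark 2.** Condition 1 says that treatment is not confounded with the blocks and design covariates. It holds for stratified randomization with propensity scores bounded away from zero and one, when $V$ is spanned by the block indicators. Conditions 3 and 4 only describe which covariate matrices are typical. Every risk is computed with $X$ fixed.

The first theorem does not involve the design.

**Theorem 1 (Imitation).** *Under Conditions 2 and 4, with probability at least $1-e^{-n}$, the matrix $X$ has the following property. For every $f\in\mathbb R^n$ with $\|f\|\le\rho/1000$, there is a distribution $\pi_f$ on $s$-sparse vectors such that, for $\beta\sim\pi_f$,*
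$$
\mathrm{TV}\Big\{\mathrm{Law}(X\beta+\varepsilon),\ N\big(f,(1+\zeta/1000)I\big)\Big\}\le4n^{-1/4}.
$$

A typical $f$ is far from every sparse combination of the covariates. Nevertheless, no analysis of the outcomes can distinguish $f$, together with slightly inflated noise, from a random sparse combination. This leads to our main result.

**Theorem 2 (Minimax risk of a design).**

*(i) Under Conditions 2 and 4, on the event of Theorem 1, every design satisfying Condition 1 has*
$$R(Q,X)\ge c\,\Lambda_Q(\rho).$$

*(ii) Under Conditions 1–3, for every $X$-free design, with probability at least $1-C/p$ over $X$,*
$$\sup_{\Theta_s}E(\hat\tau_{\rm lasso}-\tau)^2\le C\,\Lambda_Q(\rho).$$

Together, the two parts give $R(Q,X)\asymp\Lambda_Q(s\log p/\sqrt n)$ for every $X$-free design. Part (i) holds for all designs simultaneously, so it cannot be evaded by tailoring the design to $X$.

Next we characterize efficiency, for which constants matter. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $E_Q(DD^\top)$, and let $k=\lceil\rho^2\rceil$. Let $P_k$ be the projection onto $k$ leading eigenvectors, chosen in $V^\perp$. Define
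$$
\chi_n=\min(1,\rho^2)\,\frac{\mu_1+\dots+\mu_k}{n}.
$$

**Theorem 3 (Efficiency).** *Suppose that Conditions 1 and 2 hold and $\zeta\to0$.*

*(i) Suppose that Condition 3 holds, the designs are $X$-free, and $\chi_n\to0$. Take $A=H$ if $\rho\le1$, and $A=H-P_k$ otherwise. Then, for $X$ in sets of probability tending to one, $\|D\|(\tilde\tau_A-\tau)$ converges in distribution to $N(0,1)$ uniformly over $\Theta_s$. In particular, the designs are efficient.*

*(ii) Suppose that Condition 4 holds and $X$ lies in the event of Theorem 1. If $\chi_n\not\to0$, the designs are not efficient, whether or not they are $X$-free.*

For $\rho\ge1$, the condition says that no subspace of dimension $\lceil\rho^2\rceil$ may carry a fixed share of the variation in the assignment.

The last theorem shows that neither normality of the covariates nor a very large $p$ is responsible for the lower bound.

**Theorem 4 (Fixed covariates).** *Let $1\le s\le n$. Suppose that some submatrix $F$, formed from at most $Kn$ columns of $X$, satisfies $K^{-1}nI\preceq FF^\top\preceq KnI$. Then every design satisfying Condition 1 has*
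$$
R(Q,X)\ge c\,\Lambda_Q\big\{s/(\sqrt n\log n)\big\}.
$$

Under Condition 3, such a submatrix exists (with a larger $K$) with probability at least $1-2e^{-n}$ once $p\ge Cn$ (Vershynin, 2018, Theorem 4.6.1). Theorems 2(ii) and 4 then match within a factor $C(\log n\log p)^2$.

**Remark 3 (Square-root sparsity).** If $\rho\to0$, then $\chi_n\to0$ for every design. For a deterministic design, $\chi_n\ge\kappa\min(1,\rho^2)$. Hence, in model (1), the condition $s\log p=o(\sqrt n)$ used by Bloniarz et al. (2016) and Zhu et al. (2025) is necessary and sufficient for efficiency without randomization.

**Remark 4 (Order of quantifiers).** The supremum over $\beta$ is taken after $X$ is fixed, as is natural for a finite population. If instead $\beta$ is fixed first and the risk is averaged over independent draws of $X$, then the randomness of the covariates can substitute for that of the assignment. This is why Theorem 2 does not contradict the root-$n$ results for known regressor distributions.

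**Remark 5 (Heterogeneous effects).** The two arms may have different standard normal residuals, arbitrarily correlated within units. The law of the observed data is unchanged, so all results hold with $\tau$ interpreted as the expected effect. The lower bounds also apply to any larger model.

**Remark 6 (Proof techniques).** Theorem 1 selects covariates with exponentially tilted probabilities and then uses a soft covering argument in the manner of Wyner (1975) and Han and Verdú (1993). Theorem 4 hides a small dense shift behind a sparse prior, a Fourier analogue of the moment matching in Cai and Low (2011). The upper bounds compare (4) with a Lasso that knows $\tau$ and therefore does not depend on $Z$.

## 4 Illustrations

We apply the theorems to four settings. In this section, Conditions 2 and 4 are in force, and the statements hold for $X$ in the high-probability sets above.

### 4.1 Blocking and rerandomization

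**Corollary 1.** *Start from any stratified randomization whose block indicators lie in $V$. Rerandomize by any rule based on the design covariates, with acceptance probability $p_a$. If Condition 1 holds, $s\log p=o(n)$ and $\log(1/p_a)=o(n)$, then the design is efficient.*

Blocks may be fine or coarse, and their propensity scores may differ. The acceptance rule need not be symmetric or convex.

### 4.2 Designs with few assignments

**Corollary 2.** *Let $V$ be spanned by the indicators of blocks of size at least two. Among designs that satisfy Condition 1 with $\kappa=1/8$ and use at most $N$ assignments,*
$$
\inf_Q R(Q,X)\asymp\frac1n+\frac{(s\log p)^2}{Nn^2}.
$$
*If $s\log p=o(n)$, an efficient design in this class exists if and only if $Nn/(s\log p)^2\to\infty$. The rate and the efficiency are attained by choosing uniformly from a list of $N$ independent stratified randomizations.*

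Taking $N=1$ shows that every deterministic design has root mean squared error at least $c(n^{-1/2}+s\log p/n)$. Randomization attains $n^{-1/2}$. The ratio can be of order $\sqrt n$, although the model is correct.

### 4.3 Clustered and partially randomized experiments

**Proposition 2.** *(a) If $\|D\|$ is constant and $E_Q(DD^\top)$ is a multiple of a projection of rank $m$, then $\Lambda_Q(r)=(1+r^2/m)/\|D\|^2$.*

*(b) Let $V$ consist of the constants. Suppose that $m$ units, $2\le m\le n/2$, are completely randomized, the others are assigned deterministically, and half of each group is treated. Then*
$$
\Lambda_Q(r)\asymp\min\Big\{\frac{1+r^2}{n},\ \frac1m+\frac{r^2}{m^2}\Big\}.
$$

Part (a) gives the following values under equal allocation. Here $V$ is spanned by the pair indicators in the second row and by the constants in the others.

| Design | $n\Lambda_Q(\rho)/4$ | Efficient if and only if (given $\zeta\to0$) |
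|---|---|---|
| Complete randomization | $1+\rho^2/(n-1)$ | always |
| Matched pairs | $1+2\rho^2/n$ | always |
| $G$ equal clusters | $1+\rho^2/(G-1)$ | $\rho^2/G\to0$ |
| One fixed assignment | $1+\rho^2$ | $\rho\to0$ |

The residuals in (1) are independent, so the loss from clustering has nothing to do with intracluster correlation. It comes entirely from not knowing which covariates matter.

### 4.4 The design-based limit

Let $R^{\rm fp}(Q)$ be the minimax mean squared error over all fixed finite populations $Y_i(z)=v_i+\tau z+f_i$ with $v\in V$, $|\tau|\le n$ and $\|f\|^2\le n$. In this problem the assignment is the only source of randomness.

**Corollary 3.** *If $c_0/2\le\zeta\le c_0$, then $R(Q,X)\asymp R^{\rm fp}(Q)$ for every $X$-free design satisfying Condition 1.*

Thus a design supports root-$n$ estimation at all sparsity levels allowed by Condition 2 if and only if it supports root-$n$ design-based estimation of an additive effect.

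## 5 Discussion

We have shown that a single number, $\rho=s\log p/\sqrt n$, converts the sparsity of a correct model into a required amount of randomization. Below square-root sparsity, the design may be optimized freely on the design covariates. Above it, the assignment must be spread over many more than $\rho^2$ directions. In this model, the combination of blocking, rerandomization and Lasso adjustment recommended by Zhu et al. (2025) can be made efficient throughout $s\log p=o(n)$, even with very strict acceptance rules.

The results have limits. The outcome model is narrower than the model-free setting of Zhu et al. (2025). This strengthens the lower bounds, but our upper bounds do not cover effects that vary systematically with $X$. The matching upper bound is proved for $X$-free designs, and the estimator uses $s$ and the residual variance. Theorem 2 determines the risk only up to constants, and its sharp logarithmic factor is proved only under Condition 4. Removing these restrictions remains open.

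## Supplementary Material

Section A contains preliminary results, and Section B proves the statements in the main text.

## A Some preliminary results

### A.1 A Gaussian comparison

If $f$ is a centered Gaussian vector with $E\|f\|^2\le T$, then $E\exp\{\|f\|^2/(4T)\}\le\sqrt2$. Hence
$$
P(\|f\|^2>T/\gamma)\le\sqrt2\,e^{-1/(4\gamma)},\qquad\gamma>0. \tag{S1}
$$

**Lemma S1.** *Let Condition 1 hold, $\Sigma\in\mathcal C(\sqrt n)$ and $0<\sigma\le1$. Suppose that the law of a random vector $\xi$ is within total variation $\delta$ of the law of $G+W$, where $G\sim N\{0,\sigma^2(I+\Sigma)\}$ and $W$ are independent. Then there is a prior on $v\in V$ and $\tau\in[-n,n]$, independent of $\xi$, with the following property. For every $z$ in the support of $Q$, every $t>0$ and every estimator based on $v+\tau z+\xi$,*
$$
P\big\{|\hat\tau-\tau|>t\sigma J_\Sigma(z)^{-1/2}\big\}\ge2\Phi(-t)-\delta-C/n .
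$$
*In particular, if $\delta\le0.1$, the Bayes risk under $Q$ is at least $0.2\,\sigma^2E_Q(1/J_\Sigma)$.*

*Proof.* First take $\tau\sim N(0,n)$, $v\sim N\{0,n^2(I-H)\}$ and $\xi=G+W$, and reveal $W$ to the estimator. The posterior of $\tau$ is normal with precision
$$
\frac1n+\frac{J_\Sigma(z)}{\sigma^2}+\frac{\|(I-H)z\|^2}{\sigma^2+n^2}\le\frac{J_\Sigma(z)}{\sigma^2}\Big(1+\frac4{\kappa n}\Big),
$$
because $J_\Sigma\ge\kappa n/(1+n)\ge\kappa/2$. An interval of given length has the largest posterior probability when it is centered at the posterior mean. The error probability is therefore at least $2\Phi\{-t\sqrt{1+4/(\kappa n)}\}\ge2\Phi(-t)-C/n$.

Now restore the true law of $\xi$, and set $\tau=0$ when $|\tau|>n$. This changes probabilities by at most $\delta+2e^{-n/2}$. For the last claim, take $t=1$, note that $2\Phi(-1)>0.31$, and average over $z$. ∎

### A.2 Sparse quadratic forms and the Lasso

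We use the Hanson–Wright inequality (Rudelson and Vershynin, 2013). If $x$ has independent centered entries with bounded sub-Gaussian norm, then for any matrix $M$, with probability at least $1-2e^{-t}$,
$$|x^\top Mx-Ex^\top Mx|\le C(\|M\|_F\sqrt t+\|M\|t).$$

**Lemma S2.** *Under Conditions 2 and 3, for any fixed matrix $B$ with $n$ columns, with probability at least $1-2p^{-6}$, every $250s$-sparse unit vector $b$ satisfies*
$$
\big|\|BXb\|^2-\|B\|_F^2\big|\le C\big(\|B\|_F\|B\|\sqrt{s\log p}+\|B\|^2s\log p\big).
$$

*Proof.* For fixed $b$, the vector $Xb$ has independent centered sub-Gaussian entries of variance one. Apply the Hanson–Wright inequality with $M=B^\top B$ and $t=Cs\log p$. Take a union bound over $1/4$-nets of the unit spheres of all supports, which have at most $(9p)^{250s}$ points in total. The supremum of a quadratic form on a sphere is at most twice its maximum on such a net. ∎

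The next lemma is the standard Lasso argument of Bickel et al. (2009), with explicit constants.

**Lemma S3.** *Suppose that $\nu/2\le\|Mb\|^2\le3\nu/2$ for all $250s$-sparse unit vectors $b$. Let $\|\beta\|_0\le s$ and $\|M^\top e\|_\infty\le\lambda/2$. Then every minimizer $\hat b$ of $\frac12\|M\beta+e-Mb\|^2+\lambda\|b\|_1$ satisfies*
$$\|\hat b\|_0\le122s,\qquad \|\hat b-\beta\|^2\le41\lambda^2s/\nu^2 .$$

*Proof.* Let $h=\hat b-\beta$, and let $S$ be the support of $\beta$. The optimality conditions give
$$\|Mh\|^2\le(\lambda/2)(3\|h_S\|_1-\|h_{S^c}\|_1).$$
In particular, $\|h_{S^c}\|_1\le3\sqrt s\|h_S\|$. Split $S^c$ into groups of size $100s$ in decreasing order of $|h_j|$. The Euclidean norms of the groups after the first sum to at most $\|h_{S^c}\|_1/\sqrt{100s}\le0.3\|h_S\|$. Therefore
$$
\|Mh\|\ge\big(\sqrt{1/2}-0.3\sqrt{3/2}\big)\sqrt\nu\,\|h_S\|\ge\sqrt\nu\,\|h_S\|/3 .
$$
Combining the two displays gives $\|Mh\|^2\le20.25\lambda^2s/\nu$.

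If $\hat b_j\ne0$, then $|M_j^\top Mh|\ge\lambda/2$. Any set $T$ of at most $250s$ such indices therefore satisfies $|T|\lambda^2/4\le(3\nu/2)\|Mh\|^2$, so $|T|\le122s$. It follows that $\|\hat b\|_0\le122s$. Then $h$ is $123s$-sparse, and $\|h\|^2\le2\|Mh\|^2/\nu$. ∎

**Lemma S4.** *Let Conditions 2 and 3 hold. Let $Q$ and $A$ be chosen independently of $X$, with $0\preceq A\preceq H$, $\operatorname{tr}A^2\ge n/8$ and $AZ\ne0$ almost surely. Put $w=A^2Z/\|AZ\|^2$ and $\Gamma=E_Q(ww^\top)$.*

*With probability at least $1-C/p$ over $X$, the following holds for every parameter in $\Theta_s$. There is a random variable $\Xi$ with*
$$E\,\Xi^2\le C(\zeta\operatorname{tr}\Gamma+\rho^2\|\Gamma\|)$$
*such that, with probability at least $1-Cp^{-5}$ over $(Z,\varepsilon)$,*
$$
|\tilde\tau_A-\tau-w^\top\varepsilon|\le C\zeta|w^\top\varepsilon|+2|\Xi| .
$$

*Proof.* Write $M=AX$, $u=AZ$ and $\nu=\operatorname{tr}A^2\in[n/8,n]$.

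**Step 1 (Properties of $X$).** Apply Lemma S2 with $B=A$, with $B=\Gamma^{1/2}$, and, for each assignment, with $B=u^\top A/\|u\|$. When $c_0$ is small, this gives, for all $250s$-sparse $b$,
$$
\tfrac34\nu\|b\|^2\le\|Mb\|^2\le\tfrac54\nu\|b\|^2, \tag{S2}
$$
$$
\|\Gamma^{1/2}Xb\|^2\le C(\operatorname{tr}\Gamma+s\log p\,\|\Gamma\|)\|b\|^2, \tag{S3}
$$
$$
|u^\top Mb|\le\eta\|u\|\,\|Mb\|,\qquad\eta^2=C\zeta\le1/4 . \tag{S4}
$$
By Fubini's theorem and Markov's inequality, the following event has probability at least $1-C/p$ over $X$: (S2) and (S3) hold, and (S4) holds outside a set of assignments of $Q$-probability at most $p^{-5}$. Fix such an $X$.

**Step 2 (Two Lasso fits).** Let $y^0=A(X\beta+\varepsilon)$, and let $\hat\beta^0$ be a Lasso solution with design $M$ and response $y^0$. It does not depend on $Z$.

Let $\Pi=I-uu^\top/\|u\|^2$. Since $AY=\tau u+y^0$, minimizing (4) over $t$ shows that $\hat\beta$ is a Lasso solution with design $\Pi M$ and response $\Pi y^0$. By (S2) and (S4), both $M$ and $\Pi M$ satisfy the hypothesis of Lemma S3.

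Given $Z$, the coordinates of $M^\top A\varepsilon$ and $M^\top\Pi A\varepsilon$ are centered normal with variance at most $3n/2$. All of them are at most $\lambda/2$ in absolute value with probability at least $1-4p^{-7}$. On this event, $\hat\beta$ and $\hat\beta^0$ are $122s$-sparse, and $\|\hat\beta^0-\beta\|^2\le C\zeta$.

Define
$$\Xi=w^\top X(\hat\beta^0-\beta)\,1\{\|M^\top A\varepsilon\|_\infty\le\lambda/2\}.$$
Only $w$ depends on $Z$ here. Averaging over $Z$ first and applying (S3) gives $E\,\Xi^2\le C\zeta(\operatorname{tr}\Gamma+s\log p\,\|\Gamma\|)$. This is the stated bound, because $\zeta s\log p=\rho^2$.

**Step 3 (Comparison).** Work on the events above. Let $\Delta=\tilde\tau_A-\tau$ and $g=M(\hat\beta^0-\hat\beta)$. The normal equation for $t$ in (4) reads
$$
\Delta=w^\top\varepsilon-\Xi+u^\top g/\|u\|^2 .
$$
The vector $\hat\beta$ is also a Lasso solution with design $M$ and response $y^0-\Delta u$. Subtracting the two optimality conditions, and using the monotonicity of the subdifferential of $\|\cdot\|_1$, gives $\|g\|^2\le\Delta\,u^\top g$.

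The vector $\hat\beta^0-\hat\beta$ is $244s$-sparse, so (S4) applies. It gives first $\|g\|\le\eta|\Delta|\,\|u\|$ and then $|u^\top g|\le\eta^2|\Delta|\,\|u\|^2$. Hence
$$|\Delta-(w^\top\varepsilon-\Xi)|\le2\eta^2|w^\top\varepsilon-\Xi|,$$
which proves the lemma. ∎

### A.3 Hiding a small shift behind a sparse prior

For $\ell\ge1$, let $c_\ell(x)=\ell/\{\pi(1+\ell^2x^2)\}$ be the Cauchy density with scale $1/\ell$. For $0\le\epsilon<1$, let $\omega_\epsilon=(1-\epsilon)\delta_0+\epsilon\,c_\ell(x)\,dx$.

**Lemma S5.** *There is an absolute constant $C_1\ge1$ with the following property. If $|a|\le\epsilon/(C_1\ell)$, then some probability measure $\pi$ with $\pi(\{0\})=1-\epsilon$ satisfies*
$$
\mathrm{TV}\{\pi*N(0,1),\ \omega_\epsilon*N(a,1)\}\le Ce^{-\ell^2/4}.
$$

*Proof.* Let $\psi(x)=(\cos x-\cos2x)/(\pi x^2)$ and $\psi_\ell(x)=\ell\psi(\ell x)$. The Fourier transform of $\psi$ is $(2-|t|)_+-(1-|t|)_+$, and $|\psi'(x)|\le C/(1+x^2)$.

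Put $m(x)=\psi_\ell(x-a)-\psi_\ell(x)$. Then $\int m=0$. By the mean value theorem, $|m(x)|\le C_1|a|\ell\,c_\ell(x-a)\le\epsilon c_\ell(x-a)$ for a suitable $C_1$. Hence
$$
\pi=(1-\epsilon)\delta_0+\{\epsilon c_\ell(x-a)+(1-\epsilon)m(x)\}\,dx
$$
is a probability measure. It satisfies
$$\pi-\omega_\epsilon*\delta_a=(1-\epsilon)(\delta_0-\delta_a)*(\delta_0-\psi_\ell).$$

The distance in the lemma is therefore at most $\|r\|_{L^1}$, where $r=\phi-\psi_\ell*\phi$ and $\phi$ is the standard normal density. The transform $\hat r(t)=\{1-\hat\psi(t/\ell)\}e^{-t^2/2}$ is Lipschitz and vanishes on $[-\ell,\ell]$. The Cauchy–Schwarz inequality with weight $1+x^2$ and Plancherel's identity give
$$\|r\|_{L^1}\le C(\|\hat r\|_{L^2}+\|\hat r'\|_{L^2})\le Ce^{-\ell^2/4}. \qquad∎$$

## B Proofs of the main results

### B.1 Proof of Proposition 1

For any contrast $w$, the Cauchy–Schwarz inequality gives $1/J_\Sigma\le w^\top(I+\Sigma)w$, with equality at $w=(I+\Sigma)^{-1}D/J_\Sigma$. Thus $1/J_\Sigma$ is a minimum of affine functions of $\Sigma$, and so is concave. Moreover, for $\Sigma\in\mathcal C(r)$,
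$$
E_Q(1/J_\Sigma)\le\operatorname{tr}\Gamma_w+\operatorname{tr}(\Gamma_w\Sigma)\le\operatorname{tr}\Gamma_w+r^2\|\Gamma_w\| .
$$

A maximizer $\Sigma$ of (2) exists by compactness. Let $w$ be its associated contrast, so that the first inequality is an equality. The gradient of $E_Q(1/J_\Sigma)$ at this point is $\Gamma_w$. Hence $\operatorname{tr}\{\Gamma_w(\Sigma'-\Sigma)\}\le0$ for all $\Sigma'\in\mathcal C(r)$. Take $\Sigma'=r^2ee^\top$, where $e$ is a leading unit eigenvector of $\Gamma_w$. This shows that the second inequality is also an equality. The last claim follows from (3). ∎

### B.2 Proof of Theorem 1

Put $L=10^{-3}\log p$ and $a=\sqrt{L/n}\le1$. Fix $f$ with $\|f\|\le\rho/1000$, and let $\theta=f/(sa)$, so that $\|\theta\|^2\le L$. Let $X_1,\dots,X_p$ be the columns of $X$. Let $\phi$ be the density of $N(0,I)$ on $\mathbb R^n$, and let $\varphi$ be the density of $N\{a\theta,(1+a^2)I\}$. Define
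$$
g(x)=e^{\theta^\top x-\|\theta\|^2/2},\qquad\bar g=\min(g,p^{1/32}),
$$
$$
\Delta_f=\int\Big|\frac1p\sum_{j=1}^p\bar g(X_j)\phi(y-aX_j)-\varphi(y)\Big|\,dy .
$$

**Step 1 (Expectation).** Let $x\sim N(0,I)$. The function $g$ is the likelihood ratio of $N(\theta,I)$, so $E\{g(x)\phi(y-ax)\}=\varphi(y)$. Under $N(\theta,I)$, the variable $\log g$ is $N(\|\theta\|^2/2,\|\theta\|^2)$. Thus
$$
E\{g(x)-\bar g(x)\}\le\exp\big\{-(\tfrac1{32}\log p-\tfrac12L)^2/(2L)\big\}\le p^{-2/5}.
$$

Next, a Gaussian integral gives
$$
\int\frac{\phi(y-ax)^2}{\varphi(y)}\,dy=\Big(\frac{1+a^2}{\sqrt{1+2a^2}}\Big)^n\exp\Big(\frac{a^2\|x-\theta\|^2}{1+2a^2}\Big).
$$
Also, $g^2$ equals $e^{\|\theta\|^2}$ times the likelihood ratio of $N(2\theta,I)$. Integrating over $x$, we obtain
$$
\int\frac{E\{g(x)^2\phi(y-ax)^2\}}{\varphi(y)}\,dy=(1+a^2)^ne^{(1+a^2)\|\theta\|^2}\le e^{3L}.
$$
By the Cauchy–Schwarz inequality, the expected $L^1$ error of the untruncated average is at most $(e^{3L}/p)^{1/2}$. Hence $E\Delta_f\le2p^{-2/5}$.

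**Step 2 (Uniformity in $f$).** Changing one column changes $\Delta_f$ by at most $2p^{1/32}/p$. The bounded differences inequality (McDiarmid, 1989) gives
$$
P\big(\Delta_f>E\Delta_f+p^{-5/16}\big)\le\exp(-p^{5/16}/2)\le\exp(-n^{5/4}/2).
$$
The ball of radius $\rho/1000\le\sqrt n$ has an $n^{-1/4}$-net with at most $(3n)^n$ points. With probability at least $1-e^{-n}$, we therefore have $\Delta_f\le3n^{-5/4}$ at every point of the net. Fix such an $X$.

**Step 3 (The prior).** For a net point $f$, draw indices $j_1,\dots,j_s$ independently, with probabilities proportional to $\bar g(X_j)$. Put $\beta=a\sum_{l=1}^se_{j_l}$, where $e_j$ is the $j$th coordinate vector. This vector is $s$-sparse.

The total mass $p^{-1}\sum_j\bar g(X_j)$ is within $\Delta_f$ of one. Hence the law of $aX_{j_l}+\varepsilon$ is within total variation $\Delta_f$ of the law of $aG_l+\varepsilon$, where $G_l\sim N(\theta,I)$ is independent of $\varepsilon$. Adding an independent vector cannot increase total variation. We can therefore replace $X_{j_1},\dots,X_{j_s}$ by independent copies $G_1,\dots,G_s$ one at a time, at total cost $s\Delta_f\le3n^{-1/4}$. The resulting law is
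$$N\{sa\theta,(1+sa^2)I\}=N\{f,(1+\zeta/1000)I\}.$$

For a general $f$, use the prior of the nearest net point. This costs at most a further $n^{-1/4}$. ∎

### B.3 Proof of Theorem 2

(i) Let $0<\gamma\le1$ and $\Sigma\in\mathcal C(\sqrt\gamma\,\rho/1000)$. Draw $f\sim N(0,\Sigma)$. Draw $\beta\sim\pi_f$ if $\|f\|\le\rho/1000$, and set $\beta=0$ otherwise. By Theorem 1 and (S1), the vector $\xi=X\beta+\varepsilon$ satisfies the hypothesis of Lemma S1 with $\sigma=1$, $W\sim N(0,\zeta I/1000)$ and
$$
\delta=4n^{-1/4}+\sqrt2\,e^{-1/(4\gamma)}. \tag{S5}
$$
For $\gamma=1/12$, we have $\delta\le0.1$. Choose $\Sigma$ to maximize (2) with $r=\rho/4000$. The minimax risk is at least the Bayes risk, so
$$R(Q,X)\ge0.2\,\Lambda_Q(\rho/4000)\ge c\,\Lambda_Q(\rho)$$
by Proposition 1. Nothing in this argument restricts how $Q$ or $V$ depends on $X$.

(ii) The matrix $A$ in Algorithm 1 satisfies $\operatorname{tr}A^2\ge n/4-\rho^2\ge n/8$. Its contrast is $w=(I+\Sigma)^{-1}D/J_\Sigma$. Projection onto $[-n,n]$ does not increase the error, and it bounds the loss by $4n^2$. Lemma S4 and Proposition 1 therefore give
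$$
E(\hat\tau_{\rm lasso}-\tau)^2\le C(\operatorname{tr}\Gamma_w+\rho^2\|\Gamma_w\|)+Cn^2p^{-5}=C\Lambda_Q(\rho)+Cn^2p^{-5}.
$$
The last term is absorbed, because $\Lambda_Q(\rho)\ge1/n$ and $p\ge n$. ∎

### B.4 Proof of Theorem 3

(i) If $\rho\le1$, then $w=D/\|D\|^2$. In this case $\operatorname{tr}\Gamma\le1/(\kappa n)$ and $\rho^2\|\Gamma\|\le\rho^2\mu_1/(\kappa n)^2=\chi_n/(\kappa^2n)$.

If $\rho>1$, then $E\|P_kD\|^2=n\chi_n$. The event $\{\|P_kD\|^2\le\sqrt{\chi_n}\|D\|^2\}$ has probability at least $1-\sqrt{\chi_n}/\kappa$, which tends to one. Replace $Q$ by its conditional law on this event, which is again $X$-free. For large $n$, we have $\operatorname{tr}A^2\ge n/4-k\ge n/8$ and $\|AD\|^2\ge\kappa n/2$. Since $\mu_{k+1}\le n\chi_n/k$,
$$
\operatorname{tr}\Gamma\le\frac2{\kappa n},\qquad\rho^2\|\Gamma\|\le\frac{8\rho^2\mu_{k+1}}{(\kappa n)^2}\le\frac{8\chi_n}{\kappa^2n},
$$
$$
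\Big\|w-\frac D{\|D\|^2}\Big\|^2=\frac1{\|AD\|^2}-\frac1{\|D\|^2}\le\frac{2\sqrt{\chi_n}}{\|D\|^2}.
$$

In both cases, Lemma S4 applies with $nE\,\Xi^2\le C(\zeta+\chi_n)\to0$. Because $\|D\|^2\le n$, it follows that
$$\|D\|(\tilde\tau_A-\tau)-D^\top\varepsilon/\|D\|\to0$$
in probability, uniformly over $\Theta_s$. The variable $D^\top\varepsilon/\|D\|$ is standard normal.

(ii) Pass to a subsequence on which $\chi_n\ge\chi_0>0$. For $0<\gamma\le1$, take $\Sigma=bP_k$ with $b=10^{-6}\gamma\rho^2/k$. Then $c\gamma\min(1,\rho^2)\le b\le1$, and
$$
\frac{J_\Sigma}{\|D\|^2}=1-\frac b{1+b}\,\frac{\|P_kD\|^2}{\|D\|^2}.
$$
It follows that $E(1-J_\Sigma^{1/2}/\|D\|)\ge bE\|P_kD\|^2/(4n)\ge c\gamma\chi_0$.

Use the prior from Section B.3, and apply Lemma S1 at each assignment with $t=qJ_\Sigma^{1/2}/\|D\|$. With $\phi$ the standard normal density, $2\Phi(-t)\ge\alpha+2\phi(q)(q-t)$ for $0\le t\le q$. By (S5), every estimator satisfies
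$$
\sup_{\Theta_s}P\big(|\hat\tau-\tau|>q/\|D\|\big)\ge\alpha+2cq\phi(q)\gamma\chi_0-\sqrt2\,e^{-1/(4\gamma)}-o(1).
$$
For a sufficiently small fixed $\gamma$, the right side has a limit greater than $\alpha$. ∎

### B.5 Proof of Theorem 4

Let $F$ have $m\le Kn$ columns, and put $\sigma_0^2=1/(Kn)$. Since $\sigma_0^2FF^\top\preceq I$, we may write $\varepsilon=\sigma_0F\eta+\varepsilon'$, where $\eta\sim N(0,I_m)$ and $\varepsilon'$ are independent.

Let $r=c_1s/(\sqrt n\log n)$, with $c_1$ chosen below, and let $\Sigma$ maximize (2) at radius $r$. Draw $f\sim N(0,\Sigma)$, and put $a=\sigma_0^{-1}F^\top(FF^\top)^{-1}f$, so that $f=\sigma_0Fa$. The standard deviations $t_j$ of the coordinates $a_j$ satisfy $\sum_jt_j^2\le K^2r^2$. Hence $\sum_jt_j\le K^{3/2}\sqrt n\,r$.

Put $\ell=4\sqrt{\log n}$ and $\epsilon_j=C_1\ell^2t_j$. For $c_1$ small enough, $\sum_j\epsilon_j\le s/100$. With probability at least $1-2Kn^{-7}$, every $j$ satisfies $|a_j|\le\ell t_j=\epsilon_j/(C_1\ell)$. On this event, generate independent coordinates $b_j$ as follows:

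- If $\epsilon_j\ge1$, set $b_j=a_j$.
- If $\epsilon_j<1$, draw $b_j$ from the measure of Lemma S5 with parameters $a_j$ and $\epsilon_j$.

By Markov's inequality, $b$ has more than $s$ nonzero entries with probability at most $0.01$. Let $\beta$ equal $\sigma_0b$ on the columns of $F$ and zero elsewhere. On either exceptional event, set $\beta=0$.

Let $\omega$ have independent coordinates, with law $\omega_{\epsilon_j}$ if $\epsilon_j<1$ and equal to zero otherwise. Its law does not depend on $f$. Given $f$, Lemma S5 shows that $b+\eta$ is within total variation $Cmn^{-4}$ of $a+\omega+\eta$. Consequently, $X\beta+\varepsilon$ is within total variation $0.01+o(1)$ of $(f+\varepsilon)+\sigma_0F\omega$.

Lemma S1 with $W=\sigma_0F\omega$ gives $R(Q,X)\ge0.2\,\Lambda_Q(r)$. Proposition 1 removes the factor $c_1$ from the radius. ∎

### B.6 Proofs for Section 4

Under stratified randomization, the coordinates of $Z$ are negatively associated (Joag-Dev and Proschan, 1983). In particular, the expectation of a product of nonnegative functions of distinct coordinates, all monotone in the same direction, is at most the product of the expectations. Split a vector $u$ into its positive and negative parts, and apply the Cauchy–Schwarz inequality and Hoeffding's lemma. This gives $Ee^{u^\top(Z-EZ)}\le e^{\|u\|^2/4}$.

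Let $P$ be a projection of rank $k$ onto a subspace of $V^\perp$. Because $EZ\in V$, averaging the last bound over $u\sim N(0,P)$ gives
$$
E\,e^{\|PD\|^2/2}\le2^{k/2}. \tag{S6}
$$

**Corollary 1.** Conditioning on acceptance multiplies the bound in (S6) by at most $1/p_a$. By Jensen's inequality, $E_Q\|P_kD\|^2\le k\log2+2\log(1/p_a)$. Since $k\le1+\zeta^2n$, we have $\chi_n\to0$, and Theorem 3(i) applies.

**Corollary 2.** If $Q$ uses at most $N$ assignments, the possible values of $D$ span a subspace of dimension $m\le N$. Taking $\Sigma$ to be $\rho^2/m$ times the projection onto this subspace gives $\Lambda_Q(\rho)\ge(1+\rho^2/N)/n$. Moreover, $\chi_n\ge\kappa\min(1,\rho^2/N)$. Theorems 2(i) and 3(ii) give the two lower bounds.

For the upper bounds, treat $\lfloor n_b/2\rfloor$ units at random in each block of size $n_b$. Then $\|D\|^2\ge2n/9$. Let $D_1,\dots,D_N$ be independent draws. By (S6) with $k=1$, every unit vector $u$ satisfies
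$$
P\Big\{\sum_{l=1}^N(u^\top D_l)^2>2N+6n\Big\}\le2^{N/2}e^{-N-3n}.
$$
Take a union bound over a $1/2$-net of the sphere with at most $5^n$ points. With probability at least $1-e^{-n}$, the uniform design on the list has $\mu_1\le8+24n/N$.

Using $w=D/\|D\|^2$ in (3) then gives $\Lambda_Q(\rho)\le C(1+\rho^2/N)/n$. Also, $\chi_n\le2\rho^2\mu_1/n\le C(\zeta^2+\rho^2/N)$. Theorems 2(ii) and 3(i) complete the proof.

**Proposition 2.** For (a), let $P$ be the projection in the statement. Take $\Sigma=r^2P/m$ in (2) and $w=D/\|D\|^2$ in (3). The two resulting bounds agree.

For (b), write $D=D_0+D_1$, where $D_0$ and $D_1$ are supported on the deterministic and randomized units. Then $\|D_0\|^2=(n-m)/4$ and $\|D_1\|^2=m/4$. The contrasts $D_0/\|D_0\|^2$ and $D_1/\|D_1\|^2$ give the two terms of the upper bound.

For the lower bound, let $P^{(0)}$ project onto $D_0$, and let $P^{(1)}$ project onto the $(m-1)$-dimensional span of the values of $D_1$. The choice $\Sigma=(r^2/2)\{P^{(0)}+P^{(1)}/(m-1)\}$ gives
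$$J_\Sigma\le C\Big\{\frac n{1+r^2}+\frac{m^2}{m+r^2}\Big\}.$$

**Corollary 3.** Let $w$ attain (3) with $r=\sqrt n$. The estimator $w^\top Y$ has design-based risk $f^\top\Gamma_wf\le n\|\Gamma_w\|$. Hence $R^{\rm fp}(Q)\le\Lambda_Q(\sqrt n)$.

Conversely, let $\Sigma$ attain (2) with $r=\sqrt n$. Draw $f\sim N\{0,(I+\Sigma)/24\}$, and replace it by zero if $\|f\|^2>n$. By (S1), the replacement occurs with probability less than $0.1$. Lemma S1 with $\sigma^2=1/24$ and $W=0$ gives $R^{\rm fp}(Q)\ge c\Lambda_Q(\sqrt n)$. Since $\rho\asymp\sqrt n$, Proposition 1 and Theorem 2 finish the proof. ∎
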